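\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\HK}{\mathscr{H}_K}
\newcommand{\LL}{\mathscr{L}^2}
\newcommand{\Err}{\mathscr{E}}
\newcommand{\ot}{\bar t}
\newcommand{\oj}{\bar\jmath}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Online Learning along the Mean Path]{Online Learning along the Mean
Path:\\ A Short Proof of the Tarr\`es--Yao Bounds}
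\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence theorems of Tarr\`es and Yao for
regularized online learning in a reproducing kernel Hilbert space. The iterate
is compared with its own expectation. The bias is then given by a scalar
recursion, and the sample error is a single martingale whose square function in
the kernel norm is bounded on every sample path. Burkholder's inequality does
the rest. No drift estimates, random operator products or truncations are
needed. The hypotheses are slightly weaker than the original ones, and a factor
$\sqrt{\log t}$ disappears from the mean square bound. We also correct three
misprints in the original constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $(x_t,y_t)_{t\ge1}$ be independent examples with common law $\rho$ on
$\X\times\R$. The task of least squares learning is to recover from them the
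\emph{regression function} $f_\rho(x)=\E[y\,|\,x]$, which minimizes
\[
\Err(f)=\int (f(x)-y)^2\,d\rho .
\]
A \emph{batch} method treats all the examples together. An \emph{online} method
keeps one hypothesis $f_t$ and corrects it as each example arrives. In a
reproducing kernel Hilbert space $\HK$, the usual correction is a stochastic
gradient step for $\Err(f)+\la\|f\|_K^2$.

The case of fixed $\la$ was studied in \cite{SY06,Yao10}. Tarr\`es and Yao
\cite{TY14} let $\la=\la_t$ decrease to zero. They proved, with high
probability, the rates known for batch learning \cite{SZ07,CDV07}, both in
$\HK$ and in mean square distance. Their proof follows the \emph{regularization
path}, formed by the minimizers of the penalized errors. It uses estimates on
the drift of this path, a reversed martingale for the $\HK$ bound, and a forward
martingale for the mean square bound. The latter also requires an a priori
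bound on the iterates, which they obtain from an auxiliary truncated process and
an analysis of its excursions. Yang and Shi \cite{YS25} later proved
high-probability bounds for operator-valued kernels, with additional logarithmic
factors in $t$. For the unregularized algorithm, see \cite{YP08,GS19} for bounds
in expectation and \cite{LSG18} for bounds with high probability.

The purpose of this paper is to prove the three main theorems of \cite{TY14}
more simply. We follow the \emph{mean path} $m_t=\E f_t$, so that the error has
only two parts: the deterministic \emph{approximation error} $m_t-f_\rho$, and
the \emph{sample error} $f_t-m_t$, which is a sum of martingale differences.
The main observation is that the residuals of the algorithm satisfy
\[
\sum_{j=1}^t\bigl(y_j-f_{j-1}(x_j)\bigr)^2\le 4t\max_{j\le t}y_j^2
\]
on \emph{every} sample path. Individual residuals may be large, but Burkholder's
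inequality involves only the sum of their squares. It therefore bounds all the
moments of $\|f_t-m_t\|_K$ at once. This proves the $\HK$ theorem, and it is
also the a priori bound needed for the mean square theorem. The regularity of
$f_\rho$ plays no part in the sample error.

The ingredients have earlier sources. The bound on the residuals is a
time-varying form of the worst-case inequality for the Widrow--Hoff rule
\cite{CLW96,HSK96}. The martingale decomposition is that of \cite{Yao10,TY14},
centered at the mean as in \cite{YP08}. The plan of inserting an $\HK$ estimate
into the variance of the mean square error comes from \cite{TY14}, and we sum
that part of the variance by a trace argument, as is done in expectation in
\cite{GS19}. Our contribution is to combine these into a short high-probability
proof. The only result we quote, apart from standard facts on kernels, is
Burkholder's square function inequality.

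Section~\ref{sec:main} states the results. Section~\ref{sec:dec} gives the
decomposition, and Section~\ref{sec:mean} the estimates on the mean path.
Sections~\ref{sec:hk} and~\ref{sec:l2} treat the two norms.
Appendix~\ref{app:prob} contains the martingale inequality.
Appendix~\ref{app:const}, which is not used in the proofs, shows that our
corrections to the constants of \cite{TY14} are necessary.

\section{Main Results}\label{sec:main}

\subsection{Notations and Assumptions}
The setting is that of \cite{TY14}. The set $\X\subseteq\R^n$ is closed, $K$ is
a Mercer kernel on $\X$, and $K_x=K(x,\cdot)$, so that
$f(x)=\langle f,K_x\rangle_K$ for $f\in\HK$. We write $\LL$ for the space of
square integrable functions for the marginal $\rho_\X$, and $\|\cdot\|_\rho$ for
its norm. Throughout,
\[
\ka:=\sup_{x\in\X}\sqrt{K(x,x)}<\infty,\qquad |y|\le M\quad\text{almost surely}.
\]
The operator $Lf=\int f(x)K_x\,d\rho_\X(x)$ acts on $\LL$ and on $\HK$. It is
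compact and self-adjoint, with $0\le L\le\ka^2I$. As in \cite{TY14}, its
eigenvalues are taken to be positive and $L^{1/2}$ is an isometry from $\LL$
onto $\HK$. Thus the eigenfunctions form an orthogonal basis of both spaces, and
$\|f\|_\rho^2=\langle f,Lf\rangle_K$ for $f\in\HK$. Recall also that
$\Err(f)=\Err(f_\rho)+\|f-f_\rho\|_\rho^2$.

We write $\E_t$ for the expectation given the first $t$ examples, and
$|X|_p=(\E|X|^p)^{1/p}$ for a real random variable $X$. For a random function
$h$, the $p$-th moment norms of $\|h\|_K$ and $\|h\|_\rho$ are denoted by
$\|h\|_{K,p}$ and $\|h\|_{\rho,p}$.

\subsection{Stochastic Gradient Algorithm}
Given a fixed $f_0\in\HK$ and positive sequences $\ga_t,\la_t\to0$, let
\begin{equation}\label{eq:ft}
f_t=(1-\ga_t\la_t)f_{t-1}+\ga_t\eps_tK_{x_t},\qquad
\eps_t:=y_t-f_{t-1}(x_t).
\end{equation}
For rates of convergence we write $\ot=t+t_0$, $\oj=j+t_0$, and choose
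\begin{equation}\label{eq:choice}
f_0=0,\quad \ga_t=a\,\ot^{\,-\theta},\quad \la_t=a^{-1}\ot^{\,\theta-1},
\qquad\text{with } a>0,\ \ 0<\theta\le\tfrac34,\ \ t_0^\theta\ge a\ka^2+1 .
\end{equation}
Then $t_0\ge1$, $\ga_t$ decreases, $\ot\ga_t$ increases, and
\begin{equation}\label{eq:stable}
\ga_t\la_t=1/\ot,\qquad \ga_t\ka^2\le1-1/\ot .
\end{equation}

\subsection{Main Theorems}

\begin{thma}[Sufficient conditions for convergence]
Let $f_\rho\in\HK$. Then $\E\|f_t-f_\rho\|_K^2\to0$ provided that
\[
\text{\rm(A)}\ \ \sum_t\ga_t\la_t=\infty,\qquad\qquad
\text{\rm(B)}\ \ \lim_{t\to\infty}\sum_{k=1}^t\ga_k^2
\prod_{i=k+1}^t(1-\ga_i\la_i)^2=0 .
\]
\end{thma}

In the next two theorems we assume \eqref{eq:choice} with $\theta=2r/(2r+1)$,
and that $R:=\|L^{-r}f_\rho\|_\rho$ is finite.

\begin{thmb}[Upper bound in $\HK$]
Let $r\in(1/2,3/2]$. For each $t\ge1$ and $\delta\in(0,1)$, with probability at
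least $1-\delta$,
\[
\|f_t-f_\rho\|_K\le\frac{2Mt_0}{\sqrt{\la_0}\;\ot}
+\Bigl(2a^{1/2-r}R+6a\ka M\log\frac2\delta\Bigr)\,
\ot^{\,-\frac{2r-1}{4r+2}} .
\]
\end{thmb}

\begin{thmc}[Upper bound in $\LL$]
Let $r\in[1/2,1]$. For each $t\ge1$ and $\delta\in(0,1)$, with probability at
least $1-\delta$,
\[
\|f_t-f_\rho\|_\rho\le\frac{2Mt_0}{\ot}
+\Bigl(2a^{-r}R+10\sqrt a\,\ka M\log\frac2\delta\Bigr)\,\ot^{\,-\frac r{2r+1}}
+17a^{3/2}\ka^3M\Bigl(\log\frac2\delta\Bigr)^2\,\ot^{\,-\frac{4r-1}{4r+2}} .
\]
\end{thmc}

Taking $\delta=t^{-2}$ and applying the Borel--Cantelli lemma gives almost sure
convergence in both cases.

\begin{rem}\label{rem:misprints}
The bounds printed in \cite{TY14} contain three misprints.
\begin{enumerate}
\item[(i)] In Theorem B the factor $\log(2/\delta)$ is attached to $C_1$. It
belongs with $C_2$, as in their Theorem 5.4.
\item[(ii)] The constant $C_0$ is defined in their proof as
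$2Mt_0/\sqrt{\la_0}$, and a factor $\sqrt a$ is lost in evaluating it.
\item[(iii)] The constants $D_3$ and $D_4$ are printed with $\ka^2$, whereas the
computation in their Theorem 6.4 gives $\ka^3$.
\end{enumerate}
Appendix~\ref{app:const} shows that the bounds are false if any one of these is
left uncorrected.
\end{rem}

\begin{rem}
With these corrections, Theorems A, B and C of \cite{TY14} follow from the above
term by term. Their Theorem A has a third condition, on the drift, which we do
not need. Their Theorem B has the same first term, with
\[
C_1=\Bigl(\frac2{2r-1}+\frac8{2r+3}\Bigr)R\ge2R,\qquad
C_2=\frac{20(\ka+1)^2M}{\ka}\ge6\ka M
\]
in place of $2R$ and $6\ka M$. Their Theorem C has $D_0=2Mt_0$,
$D_1=(\frac1r+\frac4{1+r})R\ge2R$ and $D_2=10\ka M$. Its last coefficient is
$63a^{3/2}\ka^3M\sqrt{\log\ot}+a^{5/2}D_4$, and it assumes $a\ge4$ and
$t_0^\theta\ge2+8\ka^2a$, which imply \eqref{eq:choice} and $\log\ot\ge1$. At
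$r=1/2$, our bound improves their rate $t^{-1/4}\sqrt{\log t}$ to $t^{-1/4}$.
\end{rem}

\section{Decomposition along the Mean Path}\label{sec:dec}

\subsection{Martingale Decomposition}
Let $m_t=\E f_t$ and $h_t=f_t-m_t$. Since
$\E_{t-1}[\eps_tK_{x_t}]=L(f_\rho-f_{t-1})$, equation \eqref{eq:ft} splits into
\begin{align}
m_t&=\bigl(I-\ga_t(L+\la_tI)\bigr)m_{t-1}+\ga_tLf_\rho,\label{eq:m}\\
h_t&=\bigl(I-\ga_t(L+\la_tI)\bigr)h_{t-1}
+\ga_t\bigl(\eps_tK_{x_t}-\E_{t-1}[\eps_tK_{x_t}]\bigr),\qquad h_0=0.
\label{eq:h}
\end{align}

\begin{lem}\label{lem:dec}
Assume \eqref{eq:choice}, fix $t\ge1$, and let
$\alpha_j=(\oj/\ot)^{1-\theta}\le1$. Then
\[
h_t=\sum_{j=1}^t(u_j-\E_{j-1}u_j),
\]
where $u_j\in\HK$ depends on the first $j$ examples and satisfies, in both
$\|\cdot\|_K$ and $\|\cdot\|_\rho$,
\[
\|u_j\|\le\alpha_j\,\ga_t\,|\eps_j|\,\bigl\|(I-\ga_tL)^{t-j}K_{x_j}\bigr\| .
\]
\end{lem}

\begin{proof}
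Iterating \eqref{eq:h} gives the sum, with
$u_j=\ga_j\eps_j\prod_{i=j+1}^t(I-\ga_i(L+\la_iI))K_{x_j}$. For
$\mu\in[0,\ka^2]$ and $i\le t$, by \eqref{eq:stable},
\[
0\le1-\ga_i(\mu+\la_i)\le(1-\ga_i\la_i)(1-\ga_i\mu)
\le(1-\ga_i\la_i)(1-\ga_t\mu).
\]
Moreover $\ga_j\prod_{i=j+1}^t(1-\ga_i\la_i)=\ga_j\,\oj/\ot=\alpha_j\ga_t$. The
bound follows by expanding $K_{x_j}$ in eigenfunctions of $L$.
\end{proof}

\subsection{Proof of Theorem A}
Let $\beta_t=1-\ga_t\la_t$, and choose $s$ such that $\ga_t\ka^2\le\beta_t$ for
all $t>s$. Let $b_t$ and $c$ be the coordinates of $m_t-f_\rho$ and $f_\rho$
along a unit eigenvector of $L$ in $\HK$, with eigenvalue $\mu>0$. By
\eqref{eq:m},
\[
b_t=(1-\omega_t)\,b_{t-1}-\omega_t\,\frac{\la_tc}{\mu+\la_t},\qquad
\omega_t=\ga_t(\mu+\la_t).
\]
For $t>s$ we have $\omega_t\in(0,1]$, so $|b_t|\le\max(|b_s|,|c|)$. Also
$b_t\to0$, because $\la_t\to0$ and $\sum\omega_t=\infty$ by (A). By dominated
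convergence $\|m_t-f_\rho\|_K\to0$. In particular $C:=\sup_t\Err(m_t)<\infty$.

The two terms of \eqref{eq:h} are orthogonal in expectation. For $t>s$ we have
$(\beta_t-\ga_t\mu)^2\le\beta_t^2-\beta_t\ga_t\mu$, and
$\E\eps_t^2=\Err(m_{t-1})+\E\|h_{t-1}\|_\rho^2$. Hence
\begin{align*}
\E\|h_t\|_K^2&\le\beta_t^2\,\E\|h_{t-1}\|_K^2
-\beta_t\ga_t\,\E\|h_{t-1}\|_\rho^2
+\ga_t^2\ka^2\bigl(C+\E\|h_{t-1}\|_\rho^2\bigr)\\
&\le\beta_t^2\,\E\|h_{t-1}\|_K^2+C\ka^2\ga_t^2 .
\end{align*}
Iterating from $s$ and using (A) and (B) gives $\E\|h_t\|_K^2\to0$. \qed

\section{Estimates on the Mean Path}\label{sec:mean}

From now on we assume \eqref{eq:choice}. By \eqref{eq:m},
$f_\rho-m_t=\psi_t(L)f_\rho$, where $\psi_0=1$ and
\begin{equation}\label{eq:psi}
\psi_t(\mu)=(1-\ga_t\mu)\,\psi_{t-1}(\mu)+\frac{1-\psi_{t-1}(\mu)}{\ot}.
\end{equation}

\begin{lem}\label{lem:psi}
For $\mu\in(0,\ka^2]$ and $t\ge1$:

{\rm(A)} $0\le\psi_t(\mu)\le1$;

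{\rm(B)} $\mu^\nu\psi_t(\mu)\le(t\ga_t)^{-\nu}$ for all $\nu\in[0,1]$;

{\rm(C)} $|\psi_t(\mu)-\psi_s(\mu)|^2\le2(t-s)/t$ for $0\le s\le t$.
\end{lem}

\begin{proof}
(A) We have $\psi_t=(1-\ga_t\mu-1/\ot)\psi_{t-1}+1/\ot$, and the coefficient of
$\psi_{t-1}$ lies in $[0,1-1/\ot]$ by \eqref{eq:stable}.

(B) Multiplying \eqref{eq:psi} by $t\le\ot$ gives
\[
t\psi_t\le t(1-\ga_t\mu)\psi_{t-1}+1-\psi_{t-1}
\le(1-\ga_t\mu)\,(t-1)\psi_{t-1}+1 .
\]
Since $\ga_t$ decreases, induction yields $t\psi_t\le1/(\ga_t\mu)$. Then
$\mu^\nu\psi_t\le(\mu\psi_t)^\nu\le(t\ga_t)^{-\nu}$.

(C) If $s\le t/2$ this follows from (A). Otherwise let $s<j\le t$. In
\[
\psi_{j-1}-\psi_j=\ga_j\mu\psi_{j-1}-(1-\psi_{j-1})/\oj ,
\]
both terms on the right lie in $[0,1/s]$, the first by (B). Therefore
$|\psi_t-\psi_s|^2\le|\psi_t-\psi_s|\le(t-s)/s\le2(t-s)/t$.
\end{proof}

Since $\Err(f_\rho)+\|f_\rho\|_\rho^2=\Err(0)\le M^2$, parts (A) and (C) give
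\begin{equation}\label{eq:mean}
\Err(m_t)\le M^2,\qquad
\|m_t-m_s\|_\rho^2\le2M^2\,\frac{t-s}{t}\qquad(0\le s\le t).
\end{equation}

\section{Upper Bounds for Convergence in $\HK$}\label{sec:hk}

\subsection{Sample Error}
We begin with the pathwise inequality announced in the introduction.

\begin{lem}\label{lem:energy}
For all $t\ge0$,
\[
\frac{\|f_t\|_K^2}{\ga_t}+\sum_{j=1}^tf_{j-1}(x_j)^2\le\sum_{j=1}^ty_j^2 .
\]
In particular, $\|f_t\|_K^2\le t\ga_tM^2$ and $\sum_{j=1}^t\eps_j^2\le4tM^2$.
\end{lem}

\begin{proof}
Let $\beta=1-1/\oj$ and $\hat y=f_{j-1}(x_j)$, so that $y_j=\hat y+\eps_j$. As
$\ga_jK(x_j,x_j)\le\beta$, expanding the square in \eqref{eq:ft} gives
\[
\|f_j\|_K^2\le\beta^2\|f_{j-1}\|_K^2+\beta\ga_j(2\eps_j\hat y+\eps_j^2)
=\beta^2\|f_{j-1}\|_K^2+\beta\ga_j(y_j^2-\hat y^2).
\]
Divide by $\beta\ga_j$. Since $\beta\le1$, and $\beta/\ga_j\le1/\ga_{j-1}$
because $\oj\ga_j$ increases,
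\[
\|f_j\|_K^2/\ga_j+\hat y^2\le\|f_{j-1}\|_K^2/\ga_{j-1}+y_j^2 .
\]
Now sum over $j$. For the last claim use $\eps_j^2\le2y_j^2+2\hat y^2$.
\end{proof}

\begin{thm}[Sample Error]\label{thm:K}
Let $q\ge1$ and $p=q+1$. For all $t\ge0$,
\[
\|h_t\|_{K,p}\le2q\,\ka M\ga_t\sqrt t .
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:dec} and \ref{lem:energy},
$\sum_j\|u_j\|_K^2\le\ga_t^2\ka^2\sum_j\eps_j^2\le4t\ga_t^2\ka^2M^2$ almost
surely. Apply Proposition~\ref{prop:mart}(A).
\end{proof}

\subsection{Proof of Theorem B}
Take $q=\log_2(2/\delta)\ge1$ and $p=q+1$. Markov's inequality shows that, for
any random variable $X$,
\begin{equation}\label{eq:markov}
|X|\le2|X|_p\quad\text{with probability at least }1-2^{-p}\ge1-\delta .
\end{equation}
As $4/\log2<6$, Theorem~\ref{thm:K} gives
$\|h_t\|_K\le6a\ka M\log(2/\delta)\,\ot^{\,1/2-\theta}$ with this probability.

It remains to bound the approximation error. If $t\ge t_0$, then
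$1/(t\ga_t)\le2\la_t$, and Lemma~\ref{lem:psi}(B) with $\nu=r-1/2$ gives
\[
\|m_t-f_\rho\|_K=\|L^{r-1/2}\psi_t(L)L^{-r}f_\rho\|_\rho\le2\la_t^{r-1/2}R .
\]
If $t<t_0$, then $1\le2t_0/\ot$ and $\la_0\le2\la_t$. Splitting the spectrum of
$L$ at $\la_0$, we get
\[
\|m_t-f_\rho\|_K\le\|L^{-1/2}f_\rho\|_\rho
\le\frac{M}{\sqrt{\la_0}}+\la_0^{r-1/2}R
\le\frac{2Mt_0}{\sqrt{\la_0}\;\ot}+2\la_t^{r-1/2}R .
\]
The theorem follows, since
$\theta-\frac12=(1-\theta)(r-\frac12)=\frac{2r-1}{4r+2}$. \qed

\section{Upper Bounds for Convergence in $\LL$}\label{sec:l2}

\subsection{Sample Error}
Fix $t\ge1$ and let
\[
\tau=\ka^2\ga_t,\qquad N=M\tau^{1/2},\qquad T=M\tau^{3/2}\,\ot^{\,1/2}.
\]

\begin{thm}[Sample Error]\label{thm:L}
Let $q\ge1$ and $p=q+1$. Then
\[
\|h_t\|_{\rho,p}\le\tfrac{10}3\,qN+4q^2T .
\]
\end{thm}

\begin{proof}
Let $w_j(x)=\ga_t^2\|(I-\ga_tL)^{t-j}K_x\|_\rho^2$, so that
$\|u_j\|_\rho^2\le\alpha_j^2\eps_j^2w_j(x_j)$ by Lemma~\ref{lem:dec}. For every
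$x$,
\begin{equation}\label{eq:w}
\sum_{j=1}^tw_j(x)\le\tau,\qquad w_j(x)\le\frac{\tau}{t-j+1},\qquad
w_j(x)\le\tau^2 .
\end{equation}
Indeed, the sum equals
$\ga_t\langle K_x,\ga_tL\sum_{k<t}(I-\ga_tL)^{2k}K_x\rangle_K$, and
$z\sum_{k<t}(1-z)^{2k}\le1$ on $[0,1]$. The other two bounds follow because
$w_j(x)$ increases with $j$ and $\|K_x\|_\rho\le\ka^2$.

By Lemma~\ref{lem:energy}, $\ka\|f_{j-1}\|_K\le M\sqrt{\tau\ot}$ for $j\le t$.
So the increments satisfy
\[
\|u_j\|_\rho\le\tau|\eps_j|\le\tau M+T=:A .
\]

Next we bound $V=\sum_j\E_{j-1}\|u_j\|_\rho^2
\le\sum_j\alpha_j^2\int(y-f_{j-1}(x))^2w_j(x)\,d\rho$. Write
\[
y-f_{j-1}(x)=\bigl(y-m_t(x)\bigr)+\bigl(m_t-m_{j-1}\bigr)(x)-h_{j-1}(x).
\]
By Minkowski's inequality, $\sqrt V\le\sqrt{V_1}+\sqrt{V_2}+\sqrt{V_3}$, where
$V_i$ is the same weighted sum formed with the $i$-th term. From
\eqref{eq:mean} and the first two bounds in \eqref{eq:w},
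\[
V_1\le\tau\,\Err(m_t)\le N^2,\qquad
V_2\le\sum_{j=1}^t\frac{\tau}{t-j+1}\,\|m_t-m_{j-1}\|_\rho^2\le2N^2 .
\]
For $V_3$ we use Theorem~\ref{thm:K}. Since $t_0\ge1$, we have
$(j-1)\oj\le(\oj-1)^2$. As $\oj\ga_j$ increases, this gives
$\ga_{j-1}\sqrt{j-1}\le\ga_j\sqrt{\oj}$. Also
$\alpha_j\ga_j\sqrt{\oj}\le\ga_t\sqrt{\ot}$, because the left side is
proportional to $\oj^{\,3/2-2\theta}$ and $\theta\le3/4$. Hence
$\alpha_j\ka\|h_{j-1}\|_{K,p}\le2qM\tau\sqrt{\ot}$. Using
$|h_{j-1}(x)|\le\ka\|h_{j-1}\|_K$ and the first bound in \eqref{eq:w} once more,
\[
|V_3|_{p/2}\le\sum_{j=1}^t\alpha_j^2\ka^2\|h_{j-1}\|_{K,p}^2\int w_j\,d\rho_\X
\le4q^2M^2\tau^3\,\ot=(2qT)^2 .
\]

Thus $|\sqrt V|_p\le(1+\sqrt2)N+2qT$. Since $\tau M\le\sqrt{NT}$, we also have
$\sqrt q\,A\le N/4+2qT$. Proposition~\ref{prop:mart}, applied in $\LL$ with
$p/2\le q$, now gives
\[
\frac{\|h_t\|_{\rho,p}}{q}\le\sqrt{e-1}\,\bigl((1+\sqrt2)N+2qT\bigr)
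+\frac{N/4+2qT}{\sqrt e}\le3.32\,N+3.84\,qT .\qedhere
\]
\end{proof}

\begin{rem}
At the corresponding point, the proof of \cite[Theorem 6.4]{TY14} bounds a sum
of operator norms by the supremum of the sum over the spectrum. In general that
inequality goes the other way. Summing at a fixed $x$, as in \eqref{eq:w},
avoids the exchange.
\end{rem}

\subsection{Proof of Theorem C}
Take $q=\log_2(2/\delta)$. Since $20/(3\log2)<10$ and $8/(\log2)^2<17$,
Theorem~\ref{thm:L} and \eqref{eq:markov} give, with probability at least
$1-\delta$,
\[
\|h_t\|_\rho\le10N\log\frac2\delta+17T\Bigl(\log\frac2\delta\Bigr)^2 .
\]
If $t\ge t_0$, Lemma~\ref{lem:psi}(B) with $\nu=r$ gives
$\|m_t-f_\rho\|_\rho\le(t\ga_t)^{-r}R\le2\la_t^rR$. If $t<t_0$, then
$\|m_t-f_\rho\|_\rho\le M\le2Mt_0/\ot$. Finally, for $\theta=2r/(2r+1)$,
\[
\la_t^r=a^{-r}\,\ot^{\,-\frac r{2r+1}},\qquad
N=\sqrt a\,\ka M\,\ot^{\,-\frac r{2r+1}},\qquad
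T=a^{3/2}\ka^3M\,\ot^{\,-\frac{4r-1}{4r+2}} ,
\]
which proves the theorem. \qed

\appendix

\section{A Probabilistic Inequality}\label{app:prob}

In this appendix $\|Z\|_p=(\E\|Z\|^p)^{1/p}$ for a random element $Z$ of a
separable Hilbert space. We quote the following from
\cite[Theorem 3.1]{Bur88}.

\begin{lem}[Burkholder]\label{lem:burk}
If $(g_j)_{0\le j\le t}$ is a Hilbert space valued martingale and $1<s\le2$,
then
\[
\Bigl|\Bigl(\sum_{j=1}^t\|g_j-g_{j-1}\|^2\Bigr)^{1/2}\Bigr|_s
\le\frac{\|g_t\|_s}{s-1}.
\]
\end{lem}

The form we need follows by two standard arguments: duality, and an exponential
supermartingale as in \cite{Fre73}.

\begin{prop}\label{prop:mart}
Let $u_1,\dots,u_t$ be an adapted sequence in a separable Hilbert space, with
$\|u_j\|\le A$ almost surely for a constant $A>0$. Let
\[
Z=\sum_j(u_j-\E_{j-1}u_j),\qquad S^2=\sum_j\|u_j\|^2,\qquad
V=\sum_j\E_{j-1}\|u_j\|^2 .
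\]
Then, for $p\ge2$:

{\rm(A)} $\|Z\|_p\le(p-1)\,|S|_p$;

{\rm(B)} $|S|_p\le\sqrt{e-1}\;|\sqrt V|_p+A\sqrt{p/(2e)}$.
\end{prop}

\begin{proof}
(A) We may assume $\|Z\|_p>0$. Let $s=p/(p-1)$ and
$g=\|Z\|^{p-2}Z/\|Z\|_p^{p-1}$, so that $\|g\|_s=1$. Put $g_j=\E_jg$. By the
Cauchy--Schwarz and H\"older inequalities and Lemma~\ref{lem:burk},
\[
\|Z\|_p=\E\langle Z,g\rangle=\E\sum_j\langle u_j,g_j-g_{j-1}\rangle
\le|S|_p\,\Bigl|\Bigl(\sum_j\|g_j-g_{j-1}\|^2\Bigr)^{1/2}\Bigr|_s
\le(p-1)|S|_p .
\]

(B) Let $X_j=\|u_j\|^2/A^2\in[0,1]$. By convexity $e^{X_j}\le1+(e-1)X_j$, so
$\E_{j-1}e^{X_j}\le\exp((e-1)\E_{j-1}X_j)$. Hence $Y=(S^2-(e-1)V)/A^2$ satisfies
$\E e^Y\le1$. Since $Y_+^k\le(k/e)^ke^Y$ for all $k>0$, we get
$|Y_+|_{p/2}\le p/(2e)$. Now take $p$-th moments in
$S\le\sqrt{(e-1)V}+A\sqrt{Y_+}$.
\end{proof}

\section{The Printed Constants}\label{app:const}

We give one counterexample for each misprint in Remark~\ref{rem:misprints}. In
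all of them $M=1$.

(i) Let $\X$ be one point, $K=1$, and $y=\pm1$ with equal probabilities. Then
$R=0$, so the bound printed in Theorem B of \cite{TY14} does not depend on
$\delta$ and tends to $0$. But with probability $2^{-t}$ the first $t$ outputs
all equal $1$, and then $f_t=1-\psi_t(1)$, which tends to $1$.

(ii) Let $\X$ be one point and $y=1$. Take $r=3/2$, $a=10^4$,
$K=\ka^2=100\la_0$, $t=1$ and $\delta=1/2$, and let $t_0\to\infty$. Then
$R=\ka^{-3}$ and $\ka\|f_1-f_\rho\|_K=1-\ga_1\ka^2\to1$. With the printed value
$C_0=2t_0^{9/8}$, the three terms of the bound, multiplied by $\ka$, have limits
$1/5$, at most $\frac7{300}\log4$, and $0$, wherever the logarithm is placed.
Their sum is less than $1$.

(iii) Let $t$ be large, and take $r=1/2$, $a=4$, $t_0=t$ and
$\ka^2=\sqrt t/40$. On $\X=\{1,2,3\}$ define the kernel by
\[
K_1=\ka e_1,\qquad K_2=t^{-1/4}e_2,\qquad K_3=\ka(e_1+e_2+e_3)/\sqrt3 ,
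\]
with $e_1,e_2,e_3$ orthonormal. Let the point $3$ have probability $1/t$, let
the other two be equally likely, and let $y=\mathbf 1_{\{x=2\}}$. Then
$f_\rho=t^{1/4}(e_2-e_3)$ and $R=\sqrt2\,t^{1/4}$. For $\delta=1/(6t)$, the
bound printed in Theorem C of \cite{TY14} is $O(t^{1/4}\log^{5/2}t)$.

With probability at least $1/(2et)>\delta$, the point $3$ first appears at time
$t$ and at least half of the earlier inputs equal $2$. On this event
$f_j=v_jt^{1/4}e_2$ for $j<t$, where $v_0=0$ and
\[
v_j=(1-1/\oj)v_{j-1}+\ga_jt^{-1/2}(1-v_{j-1})\mathbf 1_{\{x_j=2\}}
\ge(1-5/t)v_{j-1}+(2/t)\mathbf 1_{\{x_j=2\}} .
\]
So $v_{t-1}$ is bounded below by a positive constant. The last step gives
$|f_t(1)|=\ga_t\ka^3t^{1/4}v_{t-1}/3$, while $f_\rho(1)=0$. Hence
$\|f_t-f_\rho\|_\rho\ge c\sqrt t$ for an absolute constant $c>0$, which exceeds
the printed bound.

\begin{thebibliography}{99}
\bibitem{Fre73} D.~Freedman, Another note on the Borel--Cantelli lemma and the
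strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.}
1 (1973), 910--925.
\end{thebibliography}

\end{document}
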